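\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newcommand{\Online}{\mathbf{Online}}
\newcommand{\Storage}{\mathbf{Storage}}
\newcommand{\OPT}{\mathbf{OPT}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\begin{document}
\title{A Simple Analysis of Cost-Driven Data Replication with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the learning-augmented replication algorithm of Zuo, Tang and Lee, which manages the copies of a data object in a multi-server system so as to balance storage cost against transfer cost. Their main result is that the algorithm is $\frac{5+\alpha}{3}$-consistent and $\big(1+\frac{1}{\alpha}\big)$-robust for every value $\alpha\in(0,1]$ of its distrust parameter. We give a short, self-contained proof of both bounds that uses no structural property of optimal offline strategies. One covering inequality shows that the online storage cost never exceeds the total offline cost, and robustness follows at once. Consistency follows by bounding the slack in the same inequality with one counting argument.
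\end{abstract}

\section{Introduction}

Data replication is a basic online problem in distributed systems. Requests for an object arrive at different servers over time. A server can pay to store the object while waiting for its next request, or pay to fetch the object when that request comes. For a single server, this is a rent-or-buy decision. The servers are coupled, however, because one of them must hold the object even when none of them needs it.

The problem was first studied without predictions. Veeravalli \cite{veeravalli} formulated a model of caching and migrating shared data in a network. For equal storage rates, Bar-Yehuda {\em et al.} \cite{baryehuda} obtained a competitive ratio logarithmic in the normalized network diameter. When the transfer costs are also equal, Wang {\em et al.} \cite{wang} gave an exact offline algorithm and a $3$-competitive online algorithm. Zuo {\em et al.} \cite{randomized} reached the ratio $1+\frac{\sqrt2}{2}$ by randomizing the storage periods. More recently, Zuo {\em et al.} \cite{distinct} obtained the ratio $\max\{2,\min\{\gamma,3\}\}$ for storage rates that differ by a factor of $\gamma$, using an induction based on the structure of an optimal solution.

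Predictions make it possible to improve on worst-case guarantees. For ski rental, Kumar {\em et al.} \cite{kumar} used a hyper-parameter to trade the competitive ratio under correct predictions (consistency) against the ratio under arbitrary predictions (robustness). Zuo, Tang and Lee \cite{source} brought this idea to replication, with an algorithm that is $\frac{5+\alpha}{3}$-consistent and $\big(1+\frac1\alpha\big)$-robust. Theirs is the only earlier proof of this result that we know of. It normalizes an optimal strategy by four exchange arguments, cuts the request sequence into partitions of two kinds, and traces chains of offline storage periods through the partitions. It then compares four online request types with three offline request classes. Consistency takes three more lemmas and a further case analysis.

We show that the normalization, the partitions and the case analysis can all be dropped. Our idea is to look only at the times when the algorithm keeps a copy merely to preserve the object, and to cover these times by an inclusion-minimal family of offline storage periods. This paper makes the following contributions.
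\begin{enumerate}
\item We prove that, under any predictions, the storage cost of the algorithm is at most the total cost of any offline strategy, with an explicit slack (Section \ref{sec:cover}).
\item We deduce $\big(1+\frac1\alpha\big)$-robustness by adding the transfer cost (Section \ref{sec:robust}).
\item We deduce $\frac{5+\alpha}{3}$-consistency by showing that, under correct predictions, the slack pays for a fraction $\frac{1-\alpha}{3}$ of the transfer cost (Section \ref{sec:consist}).
\end{enumerate}
The algorithm, the cost convention and the bounds are exactly those of \cite{source}. The elementary observations that we share with that paper are credited where they appear, and all of them are proved here.

\section{Problem Definition}

There are $n$ servers $s_1,\dots,s_n$ and one data object. Each stored copy costs $1$ per time unit, and each transfer between two servers costs $\lambda>0$. Requests $r_1,\dots,r_m$ arrive at times $0<t_1<\dots<t_m$, and $s[r_i]$ denotes the server of $r_i$. At time $t_0=0$, the only copy is in $s_1$, which receives a free dummy request $r_0$. A replication strategy may transfer the object from any server holding it, and may delete copies, at any time. It must always keep at least one copy, and it must serve each $r_i$ either by a copy in $s[r_i]$ or by a transfer to $s[r_i]$. We write $\OPT$ for the optimal offline cost.

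After each request, including $r_0$, the online algorithm receives a yes/no prediction of whether the same server will have another request within $\lambda$ time units. In particular, the correct prediction after the last request at a server is ``no''.

\section{Algorithm Description}

The algorithm of \cite[Algorithm 1]{source} has a parameter $\alpha\in(0,1]$ and can be stated as three rules.
\begin{enumerate}
\item A request is served locally if its server holds a copy, and by a transfer otherwise. The server then starts a new {\em regular copy}, replacing any copy that it had. The {\em intended duration} of this copy is $\lambda$ if the prediction is ``yes'', and $\alpha\lambda$ if it is ``no''.
\item A regular copy {\em expires} if no new local request has arrived by the end of its intended duration. It is then deleted, unless it is the only copy in the system, in which case it becomes a {\em special copy}. Simultaneous expirations are handled one at a time.
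\item A special copy lasts until the next request in the system and serves it. If this takes a transfer, the special copy is deleted right after the transfer.
\end{enumerate}

As in \cite{source}, the cost $\Online$ of the algorithm includes all transfers and all storage, except for the regular copy started by $r_m$ and the final special copy that stays forever.\footnote{All other regular copies are charged in full, even beyond $t_m$. The bounds therefore also hold if costs are counted only up to time $t_m$.} The result to be proved is the following.

\begin{Theorem}[Zuo, Tang and Lee \cite{source}]
\label{thm:main}
For every $\alpha\in(0,1]$ and every request sequence, $\Online\le\big(1+\frac1\alpha\big)\cdot\OPT$ under arbitrary predictions, and $\Online\le\frac{5+\alpha}{3}\cdot\OPT$ when all predictions are correct.
\end{Theorem}

\section{Preliminaries for Analysis}

We first write down the online cost and a lower bound on the offline cost. All index sets below are subsets of $\{1,\dots,m\}$, and $\mu(\cdot)$ denotes the total length of a set of times.

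\subsection{Allocation of Online Cost}

We allocate regular copies to requests as in \cite[Section 4.1]{source}. Let $r_{p(i)}$ be the request preceding $r_i$ at the same server. Let $I_i=(t_{p(i)},t_i)$, let $g_i$ be the length of $I_i$, and let $l_i\in\{\alpha\lambda,\lambda\}$ be the intended duration of the regular copy started by $r_{p(i)}$. This copy costs $\min\{g_i,l_i\}$ and is allocated to $r_i$.

If $r_i$ ($i\ge1$) has no preceding request at its server, we call it {\em initial}, set $g_i=\infty$, and leave $I_i$ undefined. The regular copies still to be allocated are those started by the last requests at servers other than $s[r_m]$. There are as many of them as there are initial requests. We allocate one to each initial request $r_i$ and let $l_i$ be its intended duration, so that its cost is again $\min\{g_i,l_i\}$.

Let $Z\subseteq[0,t_m]$ be the union of the open storage periods of the special copies that are charged. No request arrives at a time in $Z$, and at such a time the special copy is the only copy. Define
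\[
T=\{i: \text{the algorithm serves $r_i$ by a transfer}\},\qquad L=\{i: g_i>l_i\}.
\]
Thus, $L$ consists of the initial requests and those that come too late for the preceding regular copy. We have
\begin{equation}
\label{eq:online}
\Online=\Storage+\lambda|T|,\qquad\text{where}\quad \Storage=\sum_{i=1}^m\min\{g_i,l_i\}+\mu(Z).
\end{equation}

\begin{Proposition}
\label{prop:online}
We have $T\subseteq L$. Moreover, if $I_i$ meets $Z$, then $i\in L$ and $\mu(I_i\cap Z)\le g_i-l_i$.
\end{Proposition}
\begin{proof}
A regular copy occupies the first $\min\{g_i,l_i\}$ time units of $I_i$, so this part of $I_i$ is disjoint from $Z$. If $i\notin L$, the copy occupies all of $I_i$ and serves $r_i$ locally.
\end{proof}

\subsection{A Lower Bound on Offline Cost}

Fix an offline strategy of cost $\OPT$. We shall use only its feasibility. Let $K$ be the set of indices $i$ such that $r_i$ is not initial and this strategy keeps a copy in $s[r_i]$ continuously from $r_{p(i)}$ to $r_i$. Let $U=Z\setminus\bigcup_{i\in K}I_i$.

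\begin{Proposition}
\label{prop:offline}
$\displaystyle \OPT\ge\sum_{i\in K}g_i+\sum_{i\notin K}\lambda+\mu(U)$.
\end{Proposition}
\begin{proof}
The intervals $I_i$ belonging to one server are disjoint, so the first sum counts offline storage without repetition. For each $i\notin K$, server $s[r_i]$ must receive a transfer after serving its preceding request (if any) and in time to serve $r_i$. These transfers are distinct, which gives the second sum. Finally, some copy is stored at every time in $U$, and none of this storage has been counted.
\end{proof}

In particular, we recover a bound that also appears in \cite[Section 8]{source}:
\begin{equation}
\label{eq:basic}
\OPT\ge\sum_{i=1}^m\min\{g_i,\lambda\}.
\end{equation}

\section{Covering Approach for Analysis}
\label{sec:cover}

The intervals $I_i$ with $i\in K$ cover $Z\setminus U$. Choose an inclusion-minimal set $X\subseteq K$ whose intervals still cover $Z\setminus U$. By minimality, each $i\in X$ has a {\em private point} $x_i\in I_i\cap Z$ that lies in no other interval $I_j$ with $j\in X$. Hence, $X\subseteq L$ by Proposition \ref{prop:online}. Both parts of Theorem \ref{thm:main} rest on the next inequality.

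\begin{Proposition}
\label{prop:cover}
Under arbitrary predictions,
\[
\OPT-\Storage\ \ge\ \sum_{i\notin X}\big(\min\{g_i,\lambda\}-\min\{g_i,l_i\}\big),
\]
and every term of the sum is nonnegative.
\end{Proposition}
\begin{proof}
By the choice of $X$ and Proposition \ref{prop:online}, $\mu(Z)\le\mu(U)+\sum_{i\in X}(g_i-l_i)$. Substituting this into (\ref{eq:online}) gives
\[
\Storage\le\mu(U)+\sum_{i\in X}g_i+\sum_{i\notin X}\min\{g_i,l_i\}.
\]
Since $X\subseteq K$, Proposition \ref{prop:offline} gives
\[
\OPT\ge\mu(U)+\sum_{i\in X}g_i+\sum_{i\notin X}\min\{g_i,\lambda\}.
\]
Subtracting proves the inequality. The terms are nonnegative because $l_i\le\lambda$.
\end{proof}

\section{Robustness Analysis}
\label{sec:robust}

We now prove the first bound of Theorem \ref{thm:main}. Proposition \ref{prop:cover} gives $\Storage\le\OPT$. Each $i\in T\subseteq L$ has $g_i>l_i\ge\alpha\lambda$, so (\ref{eq:basic}) gives $\alpha\lambda|T|\le\OPT$. Therefore,
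\[
\Online=\Storage+\lambda|T|\le\Big(1+\frac1\alpha\Big)\cdot\OPT.
\]

The bound is tight, by an example of \cite{source} that we retime to avoid simultaneous events. Let $r_0,r_1,\dots,r_m$ alternate between two servers at times $t_i=i(\alpha\lambda+\epsilon)/2$, where $0<\epsilon<\alpha\lambda$, and let every prediction be ``no''. Each copy is deleted before the next local request, so $\Online=m(1+\alpha)\lambda$. Keeping copies in both servers costs at most $\lambda+m(\alpha\lambda+\epsilon)$. The ratio of these costs tends to $1+\frac1\alpha$ as $m\to\infty$ and $\epsilon\to0$.

\section{Consistency Analysis}
\label{sec:consist}

We turn to the second bound of Theorem \ref{thm:main}. Correctness of the predictions enters only through the following two facts, which correspond to Proposition 8 and a step in the proof of Lemma 3 in \cite{source}.

\begin{Proposition}
\label{prop:correct}
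Suppose that all predictions are correct. (i) If $i\in L$, then $l_i=\alpha\lambda$ and $g_i>\lambda$. (ii) If $i\in T$ and $r_i$ is not initial, then some server other than $s[r_i]$ has a request during $I_i$.
\end{Proposition}
\begin{proof}
A regular copy with a correct ``yes'' prediction never expires. So every copy that expires has intended duration $\alpha\lambda$, and no local request follows within $\lambda$ time units of its start. For $i\in L$, the copy allocated to $r_i$ expires, which gives (i).

For (ii), suppose that no request arrives during $I_i$. Since $g_i>\lambda$ by (i), all copies present just after $r_{p(i)}$ expire during $I_i$, so they all have intended duration $\alpha\lambda$. The copy in $s[r_i]$ started last and thus expires last. It becomes special and serves $r_i$ locally, contradicting $i\in T$. Hence, a request arrives during $I_i$, and by the definition of $p(i)$ it is not at $s[r_i]$.
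\end{proof}

By (i), every $i\in L\setminus X$ contributes $(1-\alpha)\lambda$ to the sum in Proposition \ref{prop:cover}. The next lemma says that there are many such indices. It is proved in the appendix by cutting the time axis at the private points and counting the servers requested in each piece.

\begin{Lemma}
\label{lem:count}
If all predictions are correct, then $|T|\le3\,|L\setminus X|$.
\end{Lemma}

Proposition \ref{prop:cover} and Lemma \ref{lem:count} give
\[
\Storage\le\OPT-(1-\alpha)\lambda\,|L\setminus X|\le\OPT-\frac{1-\alpha}{3}\cdot\lambda|T|.
\]
Each $i\in T$ has $g_i>\lambda$ by Proposition \ref{prop:correct}(i), so (\ref{eq:basic}) gives $\lambda|T|\le\OPT$. Therefore,
\[
\Online=\Storage+\lambda|T|\le\OPT+\frac{2+\alpha}{3}\cdot\lambda|T|\le\frac{5+\alpha}{3}\cdot\OPT,
\]
which completes the proof of Theorem \ref{thm:main}.

This bound is also tight, again by a retimed example of \cite{source}. Let $r_1,r_2,r_3$ arrive at $s_2,s_1,s_2$ at times $\lambda+\epsilon$, $\lambda+2\epsilon$ and $2\lambda+3\epsilon$, where $0<\epsilon<\alpha\lambda$. All correct predictions are ``no''. The algorithm makes three transfers and pays $(2+\alpha)\lambda+2\epsilon$ for storage. An offline strategy can keep a copy in $s_1$ until $t_2$ and a copy in $s_2$ from $t_1$ to $t_3$, for a total cost of $3\lambda+4\epsilon$. The ratio tends to $\frac{5+\alpha}{3}$ as $\epsilon\to0$.

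\section{Concluding Remarks}

The closest precursor of our argument is in \cite[Sections 6 and 7]{source}, where special copies are also charged to the offline storage periods containing them, and those periods are then counted. There, the periods come from a chain spanning a partition, and the count relies on the optimality and the normal form of the offline strategy. Taking a minimal cover of $Z\setminus U$ instead supplies private points inside $Z$, and these allow one count over the whole request sequence.

Note that Proposition \ref{prop:cover} needs only $l_i\le\lambda$. The robustness bound therefore holds for any rule that picks intended durations in $[\alpha\lambda,\lambda]$. The misprediction analysis and the lower bound of $\frac32$ for deterministic algorithms in \cite{source} are separate results, which we have not revisited.

\appendix
\section{Proof of Lemma \ref{lem:count}}

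\begin{proof}
The private points $x_i$ ($i\in X$) are distinct, and none is a request time. They cut $[0,t_m]$ into $|X|+1$ {\em blocks}. For $i\in X$, the interval $I_i$ contains $x_i$ and no other cut point, so $r_{p(i)}$ lies in the block ending at $x_i$ and $r_i$ lies in the block starting at $x_i$. As the first block contains $r_0$, every block contains a request. Call a block {\em mixed} if it contains requests at two or more servers, and let $b$ be the number of mixed blocks.

In each block, mark the earliest request of every server that has a request there. At least $|X|+1+b$ requests are marked. A marked request $r_j\ne r_0$ either is initial or has $r_{p(j)}$ in an earlier block. In the first case, $j\in L$ by definition. In the second case, $I_j$ contains a cut point, which lies in $Z$, so $j\in L$ by Proposition \ref{prop:online}. Thus, $|L|\ge|X|+b$. Since $X\subseteq L$, this means $b\le|L\setminus X|$.

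Now let $i\in T\cap X$. By Proposition \ref{prop:correct}(ii), a server other than $s[r_i]$ has a request during $I_i$. This request shares a block with $r_{p(i)}$ or with $r_i$, so $x_i$ is an endpoint of a mixed block. Each block has two endpoints, and hence $|T\cap X|\le2b$. Since $T\subseteq L$, we conclude that
\[
|T|=|T\setminus X|+|T\cap X|\le|L\setminus X|+2b\le3\,|L\setminus X|.\qedhere
\]
\end{proof}

\end{document}
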